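# Coherent Smearing for Simulation-Based Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many simulated events are needed to learn a likelihood ratio at the LHC. Standard methods, including fractional smearing, use new random numbers for every pass through the simulation. For $D$ observables and cross sections of smoothness $s$, we prove that all such methods need of order $\varepsilon^{-2-D/s}$ passes, in the worst case, to reach an error $\varepsilon$. We then introduce coherent smearing, which sends many parton-level events through the simulation with the same seed. If the simulator has regularity $\beta$ at fixed seed, it needs only $\varepsilon^{-2-\max(D-2\beta,0)/s}$ passes. This rate is optimal among all methods, apart from a squared logarithm at $\beta=D/2$. The gain extends to simulators with jumps and to network training. All results are analytic.

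## 1 Introduction

Unbinned LHC analyses rely on likelihood ratios learned from simulated events [1]. Showers and detector simulations are expensive, so much work has gone into extracting more from each event. Matrix elements provide regression labels [2,3], and there is recent work on how to weight such information in the loss [4]. The polynomial dependence on Wilson coefficients can be imposed through morphing [2], derivative learning [5], or reweighting [6]. Importance sampling moves events to sensitive regions [7].

Bahl, Bresó-Pla, De Crescenzo and Plehn [8] compared morphing-aware estimation with derivative learning and introduced fractional smearing. It simulates events with large labels several times and divides their weight among the copies. They found a clear numerical improvement, and the method has since been used in a combined di-boson analysis [9]. These studies do not determine how the error scales with the simulation budget, or whether another smearing algorithm can scale better.

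We answer both questions. The methods above all use independent random numbers for each simulator call, and we show that this alone limits their convergence rate. Fractional smearing keeps the event and changes the seed. Keeping the seed and changing the event gives a better rate, and in the right multilevel combination it gives the optimal one.

Several ingredients are known. The multilevel allocation is due to Heinrich and Sindambiwe [10], and the exponent we find for $\beta=s$ is familiar from their parametric integration. Multilevel Monte Carlo [11] has also been applied to densities [12]. Interpolants as control variates go back to Bakhvalov [13]. Fixed-seed trajectories are used to emulate stochastic simulators [14], and functional data analysis studies the trade-off between the number of curves and the points per curve [15]. In simulation-based inference, Hikida et al. [16] match seeds across a given hierarchy of simulators and bound the variance of the loss.

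In our problem there is only one simulator, and it cannot be evaluated at a chosen reco-level point. It only moves events forward, possibly discontinuously. Our contributions are an algorithm for this setting, matching lower bounds for the likelihood ratio, and the resulting separation from all fresh-seed methods.

In Sec. 2 we introduce coherent smearing and state the main theorem. A solvable toy model in Sec. 3 shows the mechanism, and Sec. 4 discusses LHC simulations. The longer proofs are in the appendices.

## 2 Learning the likelihood

#### Factorization at fixed seed

We map the parton-level variables to $z\in Z=[0,1]^D$ and write

$$
\frac{d\sigma(z|\theta)}{dz}=\sum_a c_a(\theta)\,w_a(z). \tag{1}
$$

The sum is finite, the $c_a$ are monomials in the Wilson coefficients, and $w_0$ is the Standard Model term.

For a fixed seed $u$, the simulator is deterministic. A *call* at $z$ returns observables $g_u(z)\in\mathbb R^D$ and a weight $\omega_u(z)\in[0,1]$, which describes efficiencies. With $W_{u,a}=w_a\omega_u$, the reco-level cross sections at fixed seed and after averaging are

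$$
\nu_{u,a}(x)=\int_Z dz\;W_{u,a}(z)\,\delta\big(x-g_u(z)\big),\qquad F_a(x)=\langle \nu_{u,a}(x)\rangle_u . \tag{2}
$$

The unnormalized likelihood ratio to the Standard Model is

$$
R(x|\theta)=\sum_a c_a(\theta)R_a(x),\qquad R_a=F_a/F_0 . \tag{3}
$$

Derivative learning targets the $R_a$, and morphing-aware estimation targets linear combinations of them. Error bounds for the $R_a$ therefore give bounds for $R(x|\theta)$ uniformly over bounded sets of $\theta$.

On a fiducial region $X$ we measure errors with $\|f\|_0^2=\int_X F_0f^2$. If $R_1$ is the term linear in a Wilson coefficient, the Fisher information per unit luminosity is $I=\|R_1\|_0^2$. An observable $f$, summed over events, retains

$$
\frac{(\int_X F_1f)^2}{\int_X F_0f^2}\;\ge\;2\int_X F_1f-\int_X F_0f^2\;=\;I-\|f-R_1\|_0^2 . \tag{4}
$$

The squared error thus bounds the lost information.

#### Assumptions

We write $C^\gamma$ for functions with bounded derivatives up to order $\lceil\gamma\rceil-1$, the highest being Hölder continuous with exponent $\gamma-\lceil\gamma\rceil+1$. Fix $s>0$ and a constant $M$.

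- **(T)** The $w_a$ lie in $C^s(\mathbb R^D)$ and vanish outside $Z$, and $w_0\ge0$. The region $X$ is a closed cube in the interior of $Z$, on which $w_0>0$ and $w_1/w_0$ is not constant.
- **(S)** The $F_a$ have $C^s$ norm at most $M$, and $F_0\ge1/M$ on $X$.

In particular $|R_a|\le M^2$ on $X$. The symbols $\lesssim$ and $\asymp$ hide constants that may depend on these fixed data, but not on the accuracy, the budget, or the level $j$ below.

#### Fresh and reused seeds

A *learner* knows the $w_a$, makes at most $N$ calls, and returns an estimate. It may choose each $z$ based on all earlier outputs. For each call it either draws a new seed or repeats an old one. Seeds are opaque: the learner sees the outputs, but not the internal random numbers.

A *fresh-seed learner* never repeats a seed. This includes the methods of Refs. [2–9], for any architecture, loss, choice of basis points, or smearing threshold.

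### 2.1 Coherent smearing

Let $K$ be a smooth, compactly supported kernel with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil-1$. We split it into resolution levels,

$$
K_j(x)=2^{jD}K(2^jx),\qquad \Delta_0=K_0,\qquad \Delta_j=K_j-K_{j-1}. \tag{5}
$$

Taylor's theorem gives

$$
\|K_j*f-f\|_\infty\lesssim 2^{-j\gamma}\|f\|_{C^\gamma}\qquad(0<\gamma\le s). \tag{6}
$$

For one seed $u$ at level $j$, we proceed as follows, omitting the indices $u$ and $a$.

1. Divide $Z$ into $2^{jD}$ equal cubes. In each, call the simulator on a regular grid of $(p+1)^D$ points, with $p=\lceil s\rceil$.
2. Interpolate the outputs in each cube with tensor-product polynomials of degree $p$. This gives a surrogate $(\tilde g,\tilde W)$ for this seed.
3. Pass $m'_j=\lceil2^{j(D+2\beta)}\rceil$ independent uniform points $z_i'$ through the surrogate. The exponent $\beta$ is defined in Sec. 2.2.
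4. Pass $m_j=2^{jD}$ further independent uniform points $z_i$ through both the simulator, still with seed $u$, and the surrogate.

The resulting weighted events define

$$
\begin{aligned}
Y_j(x)={}&\frac1{m_j'}\sum_{i=1}^{m_j'}\tilde W(z_i')\,\Delta_j\big(x-\tilde g(z_i')\big)\\
&+\frac1{m_j}\sum_{i=1}^{m_j}\Big[W(z_i)\,\Delta_j\big(x-g(z_i)\big)-\tilde W(z_i)\,\Delta_j\big(x-\tilde g(z_i)\big)\Big].
\end{aligned}\tag{7}
$$

The second line pairs each true event with a counter-event, as in a subtraction scheme. Each $Y_j$ costs $[(p+1)^D+1]\,2^{jD}$ calls, and the same calls serve all components $a$.

We repeat this for $n_j$ independent seeds at each level and set

$$
\hat F=\sum_{j=0}^J\frac1{n_j}\sum_{i=1}^{n_j}Y_j^{(i)} . \tag{8}
$$

The surrogate cancels on average, so $\mathbb E\hat F=K_J*F$ for every simulator. A poor surrogate increases the variance but adds no bias.

### 2.2 Coherent simulators

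For $0<\beta\le s$, we call a simulator *$\beta$-coherent* if, for all $j$ and $a$,

$$
\Big\langle\int_Z dz\,\Big[(W-\tilde W)^2+\min\big(1,4^j|g-\tilde g|^2\big)\Big]\Big\rangle_u\le M\,4^{-j\beta}, \tag{9}
$$

$$
\Big\langle\|\Delta_j*\nu_{u}\|_{L^2}^2\Big\rangle_u\le M\,4^{-j\beta}. \tag{10}
$$

The first condition says that interpolation works at fixed seed. The second says that the fixed-seed cross section has little fine structure. We allow $\beta<s$ because averaging over seeds can smooth the cross section.

**Lemma 1.** *Assume (T). For $M$ large enough in terms of a constant $M'$, the following hold.*

*(a) Smooth simulators. Suppose every $g_u$ extends to a diffeomorphism of $\mathbb R^D$. Suppose the Jacobian matrices of $g_u$ and $g_u^{-1}$, and an extension of $\omega_u$, have $C^\beta$ norm at most $M'$. Then the simulator is $\beta$-coherent.*

*(b) Simulators with jumps. Let $s\ge1/2$. Suppose that for every seed, $Z$ splits into at most $M'$ pieces, on each of which $(g_u,\omega_u)$ agrees with a pair as in (a) with $\beta=1/2$. Suppose the points within distance $t\le1$ of the piece boundaries have volume at most $M't$. Then the simulator is $1/2$-coherent.*

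The proof is in App. A. In case (b), $g_u$ need not be invertible, and the algorithm does not need to know where the jumps are.

### 2.3 Simulation cost

Let $N_{\rm opt}(\varepsilon)$ be the smallest budget with which some learner achieves

$$
\mathbb E\|\hat R_1-R_1\|_0^2\le\varepsilon^2
$$

for every $\beta$-coherent simulator satisfying (S). Let $N_{\rm fresh}(\varepsilon)$ be the same quantity for fresh-seed learners, over the same simulators.

**Theorem 2.** *Fix any theory satisfying (T), any $0<\beta\le s$, and $M$ large enough. As $\varepsilon\to0$,*

$$
N_{\rm fresh}(\varepsilon)\asymp\varepsilon^{-2-D/s}, \tag{11}
$$

$$
N_{\rm opt}(\varepsilon)\asymp
\begin{cases}
\varepsilon^{-2-(D-2\beta)/s}, & \beta<D/2,\\[2pt]
\varepsilon^{-2}, & \beta>D/2 .
\end{cases}\tag{12}
$$

*For $\beta=D/2$ we have $\varepsilon^{-2}\lesssim N_{\rm opt}\lesssim\varepsilon^{-2}\log^2(1/\varepsilon)$. Coherent smearing attains the upper bounds on $N_{\rm opt}$ for all $R_a$ with one set of calls.*

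*For any $r>0$, with $M$ and the constants allowed to depend on $r$, the lower bounds already hold for smooth simulators with $\omega\equiv1$ that move no coordinate by more than $2r$.*

We prove the upper bounds in App. B and the lower bounds in App. C.

Each unit of $\beta$ removes two dimensions from the learning problem. Away from $\beta=D/2$, the gain over the best fresh-seed method is

$$
\frac{N_{\rm fresh}}{N_{\rm opt}}\asymp\varepsilon^{-\min(2\beta,D)/s}. \tag{13}
$$

For $\beta>D/2$, learning the whole function $R_a(x)$ has the same cost exponent as computing one Monte Carlo integral. By Eq. (11), no tuning of fractional smearing or importance sampling can achieve this.

### 2.4 Network training

The network-dependent part of the derivative-learning loss is $\int_X(F_0f^2-2F_af)$. On our weighted sample it becomes

$$
\hat{\mathcal L}(f)=\int_X dx\,\big[\hat F_0(x)f(x)^2-2\hat F_a(x)f(x)\big]. \tag{14}
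$$

It can be sampled in minibatches by displacing each event according to $|\Delta_j|$ and absorbing the sign and normalization into its weight. Since $\hat F_0$ can be negative, we bound the network output.

**Proposition 3.** *Assume (S). Let $\mathcal F$ be any family of functions with $|f|\le M^2$, and let $\hat f\in\mathcal F$ minimize $\hat{\mathcal L}$ up to $\eta$. Define $\delta_a=\hat F_a-F_a$ and $\delta^2=\int_X(\delta_0^2+\delta_a^2)$. Then*

$$
\|\hat f-R_a\|_0^2\le3\inf_{f\in\mathcal F}\|f-R_a\|_0^2+2\eta+8M(M^4+1)\,\delta^2 . \tag{15}
$$

*Proof.* Using $F_a=F_0R_a$, we find

$$
\hat{\mathcal L}(f)-\hat{\mathcal L}(R_a)=\|f-R_a\|_0^2+\int_X(f-R_a)\big[\delta_0(f+R_a)-2\delta_a\big].
$$

Set $E^2=4M(M^4+1)\delta^2$. By Cauchy–Schwarz, the last integral is at most $\|f-R_a\|_0E\le\frac12\|f-R_a\|_0^2+\frac12E^2$ in absolute value. Hence, for every $f\in\mathcal F$,

$$
\tfrac12\|\hat f-R_a\|_0^2-\tfrac12E^2\le\hat{\mathcal L}(\hat f)-\hat{\mathcal L}(R_a)\le\tfrac32\|f-R_a\|_0^2+\tfrac12E^2+\eta .
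$$

Rearranging gives Eq. (15). ∎

The statistical term does not depend on the size of the network. It is the same for a perceptron and for the equivariant transformer used in Ref. [8]. Approximation and optimization errors remain, as for any training method.

## 3 Toy model

To isolate the mechanism, consider $P$ equally populated detector regions with unknown calibration offsets $b_1,\dots,b_P$. In region $k$,

$$
z\sim\mathcal N(\theta,1),\qquad x=z+b_k+\sigma\xi,\qquad\xi\sim\mathcal N(0,1). \tag{16}
$$

The region is observed, and the seed fixes $\xi$. The reco-level score at $\theta=0$ is $(x-b_k)/(1+\sigma^2)$, so learning it amounts to learning the offsets.

With fresh seeds, each call measures one offset with variance $\sigma^2$, whatever the value of $z$. Give the offsets independent Gaussian priors of variance $v$. After $N_k$ calls in region $k$, the posterior variance is $(1/v+N_k/\sigma^2)^{-1}$, also for adaptive designs. Convexity in $N_k$ and the limit $v\to\infty$ give

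$$
\sup_b\;\frac1P\sum_k\mathbb E(\hat b_k-b_k)^2\ge\frac{\sigma^2P}{N}. \tag{17}
$$

Repeating a parton-level event, as in fractional smearing, does not change this bound.

Now let $N\ge P$ and run one seed through all $P$ regions. The noise cancels in the differences, so all $b_k-b_1$ are known exactly. Spending the remaining calls on new seeds in the first region gives

$$
\frac1P\sum_k\mathbb E(\hat b_k-b_k)^2=\frac{\sigma^2}{N-P+1}. \tag{18}
$$

For $N\gg P$ the gain is a factor $P$. The fine structure needs many events but few seeds, while the common offset needs many seeds but few events per seed. Equation (8) applies this division at every resolution.

## 4 LHC application

We now relate the assumptions to a process such as $pp\to W^\pm Z$ with leptonic decays.

### 4.1 Parton level

Some hard-process variables are unobserved, for instance the longitudinal neutrino momentum and the initial flavors. They can be included in the seed. The matrix-element weights then depend on $u$, which is allowed: the upper bound uses only (S), Eqs. (9) and (10), and the boundedness of $W$.

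Conversely, there may be more observables than visible parton-level variables, for instance because of the hadronic recoil. One can then move continuous random numbers from the seed into $z$ and include their density in $w_a$. Coherence has to hold for the enlarged map.

### 4.2 Reconstruction level

A cut on a smooth quantity $t$ need not be treated as a jump. We can append $t$ to the observables, enlarge $z$ accordingly, and integrate over the bounded accepted range $T$ afterwards. By Cauchy–Schwarz, this increases the squared error of $\hat F$ by at most a factor $|T|$. Discrete decisions inside the simulation are modeled by Lemma 1(b).

As an illustration, three lepton momenta and the missing transverse momentum give $D=11$. Theorem 2 then yields the following exponents $\kappa$ in $N\asymp\varepsilon^{-\kappa}$.

| Smoothness | Best fresh-seed method | Coherent, jumps ($\beta=1/2$) | Coherent, smooth ($\beta=s$) |
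|---|---|---|---|
| $s=2$ | 7.5 | 7 | 5.5 |
| $s=4$ | 4.75 | 4.5 | 2.75 |
| $s=6$ | 3.83 | 3.67 | 2 |

If the detector treats objects separately, much less smoothness is needed.

**Proposition 4.** *Assume (T) and (S), and count only detector calls. Let $\omega\equiv1$, and let $g_u$ satisfy Lemma 1(a) with $\beta=s$. Suppose that $g_u(z)=(g_{u,1}(z_1),\dots,g_{u,k}(z_k))$ for known blocks of dimension at most $d$. Then error $\varepsilon$ is reached with $\lesssim\varepsilon^{-\max(2,d/s)}$ calls, times $\log^2(1/\varepsilon)$ if $s=d/2$.*

The proof is in App. B. For three-momenta, $s>3/2$ gives the exponent two at any fixed multiplicity. We do not claim that Eq. (11) holds within this smaller class.

Whether a given simulator is coherent depends on its implementation. Parametric smearing, written as a smooth function of the momenta and of fixed random numbers [17], is the natural candidate. Geometry boundaries in particle transport cause large fixed-seed sensitivities [18], and branching decisions in a shower produce many jumps. We have not established useful values of $\beta$ and $M$ for Pythia or Geant4. The variances of the $Y_j$, which determine the actual gain, can be measured in a pilot run.

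## 5 Outlook

Fractional smearing showed that likelihood learning benefits from changing how events pass through the simulation. We have found the optimal convergence rate for this task over classes of smooth and piecewise smooth simulators. All fresh-seed methods face the full phase-space dimension $D$. Coherent smearing reduces it to $\max(D-2\beta,0)$, and no method improves this exponent.

The result has limits. It is a worst-case, asymptotic statement with constants that grow with $D$, and a squared logarithm remains open at $\beta=D/2$. It counts simulator calls, so it saves simulation time but does not shrink the training sample, most of which consists of surrogate events. We have not tested the method numerically.

The theorem also suggests a design goal for simulators. Two programs with identical output distributions can have different regularity at fixed seed. Equation (13) quantifies how much simulation the more regular one can save.

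## A Coherence

We prove Lemma 1.

**Smooth simulators.** On each grid cube, interpolation reproduces polynomials of degree $p$, and its operator norm in the supremum norm does not depend on $j$. Subtracting Taylor polynomials gives

$$
|g-\tilde g|\lesssim2^{-j(1+\beta)},\qquad|W-\tilde W|\lesssim2^{-j\beta}, \tag{19}
$$

which implies Eq. (9).

A change of variables gives $\nu_u=(W\circ g^{-1})\,|\det\partial g^{-1}|$. This function has bounded $C^\beta$ norm and a support of bounded diameter. By Eq. (6), $|\Delta_j*\nu_u|\lesssim2^{-j\beta}$. The convolution also has a support of bounded volume, so Eq. (10) follows.

**Simulators with jumps.** Both left-hand sides in Eqs. (9) and (10) are bounded uniformly in $j$, so it suffices to consider large $j$.

The grid cubes that meet a piece boundary have total volume $\lesssim2^{-j}$, and the integrand of Eq. (9) is bounded there. Every other cube lies in one piece, where Eq. (19) holds with $\beta=1/2$. Both contributions are $\lesssim2^{-j}$.

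For Eq. (10), let $Z_i$ be the pieces, and let $g_i$ and $\nu_i$ be the corresponding smooth maps and densities. Then

$$
\nu_u=\sum_i\mathbf 1_{g_i(Z_i)}\,\nu_i .
$$

Suppose the distance of $x$ from $g_i(\partial Z_i)$ exceeds the support radius of $\Delta_j$. Then the convolution of the $i$-th term is either zero or $\Delta_j*\nu_i(x)$, and hence $\lesssim2^{-j/2}$. The remaining $x$ have volume $\lesssim2^{-j}$, because $g_i$ is bi-Lipschitz, and the convolution is bounded there. Squaring, integrating, and summing over at most $M'$ pieces gives Eq. (10) with $\beta=1/2$. ∎

## B Upper bounds

#### Variance of one level

Scaling and the smoothness of $K$ give

$$
\|\Delta_j\|_{L^2}^2\lesssim2^{jD},\qquad
\|\Delta_j(\cdot-y)-\Delta_j(\cdot-y')\|_{L^2}^2\lesssim2^{jD}\min\big(1,4^j|y-y'|^2\big). \tag{20}
$$

Fix the seed. The two lines of Eq. (7) are then independent sample means, and $\mathbb E[Y_j|u]=\Delta_j*\nu_u$. The interpolant $\tilde W$ is bounded because $W$ is.

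The first line has integrated variance $\lesssim2^{jD}/m_j'\le4^{-j\beta}$. We write each term of the second line as

$$
(W-\tilde W)\,\Delta_j(x-g)+\tilde W\,\big[\Delta_j(x-g)-\Delta_j(x-\tilde g)\big].
$$

By Eq. (20), the integrated variance of this line is at most a constant times

$$
\frac{2^{jD}}{m_j}\int_Z dz\,\Big[(W-\tilde W)^2+\min\big(1,4^j|g-\tilde g|^2\big)\Big].
$$

Since $m_j=2^{jD}$, its seed average is $\lesssim4^{-j\beta}$ by Eq. (9). The variance of the conditional mean is bounded by Eq. (10). The law of total variance gives

$$
\mathbb E\|Y_j-\Delta_j*F\|_{L^2}^2\lesssim4^{-j\beta}. \tag{21}
$$

#### Allocation of seeds

Independence of the seeds, together with Eqs. (6) and (21), implies

$$
\mathbb E\int_X(\hat F-F)^2\lesssim4^{-Js}+\sum_{j=0}^J\frac{4^{-j\beta}}{n_j}. \tag{22}
$$

Let $J$ be the smallest integer with $2^{-Js}\le\varepsilon$, and choose

$$
\Lambda=\sum_{j=0}^J2^{j(D/2-\beta)},\qquad n_j=\Big\lceil\varepsilon^{-2}\Lambda\,2^{-j(\beta+D/2)}\Big\rceil . \tag{23}
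$$

Each of the two terms in Eq. (22) is then at most $\varepsilon^2$. The number of calls is

$$
N\lesssim\sum_{j=0}^Jn_j2^{jD}\lesssim\varepsilon^{-2}\Lambda^2+\varepsilon^{-D/s},\qquad
\Lambda^2\asymp\begin{cases}\varepsilon^{-(D-2\beta)/s},&\beta<D/2,\\ \log^2(1/\varepsilon),&\beta=D/2,\\ 1,&\beta>D/2.\end{cases} \tag{24}
$$

The first term dominates because $\beta\le s$.

Now minimize the integrand of Eq. (14) pointwise over $[-M^2,M^2]$. Proposition 3 applies with $\eta=0$ and no approximation error, and gives $\mathbb E\|\hat R_a-R_a\|_0^2\lesssim\varepsilon^2$. Rescaling $\varepsilon$ by a constant proves the upper bounds on $N_{\rm opt}$.

#### Fresh seeds

Take $N$ independent seeds and uniform points, and set

$$
\hat F(x)=\frac1N\sum_iW_{u_i}(z_i)\,K_J\big(x-g_{u_i}(z_i)\big).
$$

Its mean squared error on $X$ is $\lesssim4^{-Js}+2^{JD}/N$. With the same $J$ as above, Proposition 3 gives the upper bound in Eq. (11).

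#### Object-wise detectors

We prove Proposition 4. One call evaluates all blocks at freely chosen points. The level-$j$ interpolant $\tilde g_j$ of all blocks therefore costs $\lesssim2^{jd}$ calls. Without further calls we can compute

$$
G_j(x)=\int_Z dz\;w(z)\,K_j\big(x-\tilde g_j(z)\big),\qquad G_{-1}=0 .
$$

By Eq. (19), replacing $\tilde g_j$ with $g$ changes the integrand by $\lesssim2^{jD}2^{-js}$. The change vanishes unless $|x-g(z)|\lesssim2^{-j}$, which restricts $z$ to a volume $\lesssim2^{-jD}$. Together with Eq. (6), this gives $\|G_j-\nu_u\|_\infty\lesssim2^{-js}$.

Use $Y_j=G_j-G_{j-1}$ in Eq. (8), with both terms computed from the same seed. Then $|Y_j|\lesssim2^{-js}$, and the means telescope to $F$ up to $\lesssim2^{-Js}$. So Eq. (22) holds with $\beta=s$. Equations (23) and (24), with $D$ replaced by $d$, and Proposition 3 complete the proof. ∎

## C Lower bounds

We follow Assouad's method [19], averaging over cells to allow for adaptive calls as in Ref. [20]. One family of simulators gives both lower bounds. Its fine structure is visible at fixed seed, but mostly cancels in the seed average.

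#### A reference detector

Let $q$ be the uniform density on $[-r,r]^D$, with value $q_0$, and set $B_a=q*w_a$. By (T), $B_a\in C^s$ and $\min_XB_0>0$.

Choose an interior point $x_*$ of $X$ at which $w_1/w_0$ is not locally constant. The function $B_0(x_*)w_1-B_1(x_*)w_0$ does not vanish identically on any neighborhood of $x_*$. Hence there is a smooth $\chi$ with values in $[0,1]$, supported in $|z-x_*|_\infty\le r/2$, such that the numbers $b_a=q_0\int\chi w_a$ satisfy $b_1B_0(x_*)\neq b_0B_1(x_*)$.

By continuity, there is a cube $Q\subset X$ centered at $x_*$, with side $\ell\le\min(r,1)$, such that

$$
\min_Q|b_1B_0-b_0B_1|>0 . \tag{25}
$$

For $x\in Q$ and $\chi(z)\ne0$ we have $q(x-z)=q_0$.

#### Perturbed detectors

Divide $Q$ into $P=(\ell/h)^D$ cells of side $h$, with lower corners $x_k$. Fix a nonzero smooth $\varphi$, compactly supported in $(0,1)^D$, such that $\psi=\partial_1\varphi$ obeys $|\psi|\le1$. Write $\varphi_k(x)=\varphi((x-x_k)/h)$, and define $\psi_k$ in the same way.

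Let $\lambda=ch^\beta$, with a small constant $c\le1/2$. For signs $\zeta\in\{\pm1\}^P$, define

$$
S_{z,\zeta}(x)=x+\chi(z)\Psi(x)\,e_1,\qquad\Psi=\lambda h\sum_k\zeta_k\varphi_k . \tag{26}
$$

This map changes only the first coordinate and is strictly increasing in it. It is the identity outside $Q$ and near the cell faces. It therefore maps each cell onto itself.

The unknown simulator is labeled by $\tau\in\{\pm1\}^P$. Its seed is $u=(\xi,\zeta)$, where $\xi\sim q$ and the signs are independent of $\xi$ and of each other, with

$$
\langle\zeta_k\rangle=\rho\tau_k,\qquad0<\rho\le\min(1/2,h^{s-\beta}).
$$

Its output is

$$
g_u(z)=S_{z,\zeta}^{-1}(z+\xi),\qquad\omega_u=1 . \tag{27}
$$

No coordinate moves by more than $r+h\le2r$.

We check that these simulators belong to the class. The gradient of $\chi(z)\Psi(x)$ in $(z,x)$ has $C^\beta$ norm $\lesssim c$, uniformly in $h$ and $\zeta$. For small $c$, the equation

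$$
x+\chi(z)\Psi(x)e_1=z+\xi
$$

has a unique solution for $x$ given $z$, and for $z$ given $x$, by contraction. Implicit differentiation gives

$$
\partial g=\big(1+\chi\,e_1\nabla\Psi^{T}\big)^{-1}\big(1-\Psi\,e_1\nabla\chi^{T}\big),
$$

evaluated at $(z,g(z))$. Both factors are close to the identity. Repeated differentiation bounds the $C^\beta$ norms of $\partial g$ and $\partial g^{-1}$ uniformly, so Lemma 1(a) applies.

Given $z$ and $\zeta$, the output has density $q(S(x)-z)\det\partial S(x)$. Wherever $S$ differs from the identity, the first factor equals $q_0$. The density is therefore exactly linear in $\zeta$. Averaging over the signs, with $\mu=\lambda\rho$, gives

$$
p_\tau(x|z)=q(x-z)+q_0\chi(z)\,\mu\sum_k\tau_k\psi_k(x),\qquad
F_a^\tau=B_a+b_a\,\mu\sum_k\tau_k\psi_k . \tag{28}
$$

Since $\mu\le ch^s$, the perturbation of $F_a$ has $C^s$ norm $\lesssim c$. Thus (S) holds for small $c$ and large $M$.

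#### Reduction to testing

On cell $k$, the ratio $R_1^\tau$ depends only on $\tau_k$. Its two values differ by

$$
R_1^+-R_1^-=\frac{2\mu\psi_k\,(b_1B_0-b_0B_1)}{B_0^2-b_0^2\mu^2\psi_k^2}. \tag{29}
$$

By Eq. (25), the squared difference integrates to $\gtrsim\mu^2h^D$ over the cell.

Let $\mathbb P_\tau$ be the law of everything the learner sees, and let $\tau^k$ be $\tau$ with its $k$-th sign reversed. Any estimate satisfies

$$
(\hat R_1-R_1^+)^2+(\hat R_1-R_1^-)^2\ge\tfrac12(R_1^+-R_1^-)^2 .
$$

We integrate this over cell $k$ and against the overlap of $\mathbb P_\tau$ and $\mathbb P_{\tau^k}$, whose mass is $1-{\rm TV}(\mathbb P_\tau,\mathbb P_{\tau^k})$. We then sum over $k$, average over $\tau$, and use $F_0\ge1/M$ and $Ph^D=\ell^D$. Pinsker's inequality ${\rm TV}\le\sqrt{{\rm KL}/2}$ and Jensen's inequality yield

$$
\max_\tau\mathbb E_\tau\|\hat R_1-R_1^\tau\|_0^2\gtrsim\mu^2\Big(1-\sqrt{\bar H/2}\Big),\qquad
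\bar H=\frac1{2^PP}\sum_{\tau,k}{\rm KL}(\mathbb P_\tau\|\mathbb P_{\tau^k}). \tag{30}
$$

The squared error is therefore $\gtrsim\mu^2$ whenever $\bar H\le1/2$.

#### Fresh seeds

Given the past, a call at $z$ returns a draw from $p_\tau(\cdot|z)$. The matrix-element weights are known functions of $z$ and carry no information on $\tau$.

If $\chi(z)=0$, reversing $\tau_k$ changes nothing. Otherwise it changes the density only on cell $k$, by at most $2q_0\mu$, and both densities are at least $q_0/2$ there. The $\chi^2$ divergence, and hence the KL divergence, is at most $8q_0\mu^2h^D$ for every $z$. The chain rule gives

$$
\bar H\le8q_0N\mu^2h^D . \tag{31}
$$

Choose $\rho=h^{s-\beta}/2$, so that $\mu\asymp h^s$, and take $h\asymp N^{-1/(2s+D)}$ with a small enough constant. Then $\bar H\le1/2$, and the squared error is $\gtrsim N^{-2s/(2s+D)}$. This proves the lower bound in Eq. (11).

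#### Arbitrary seeds

We give the learner extra information, which can only help it. We reveal $\xi$ when a seed is drawn. At each call we reveal that seed's sign $\zeta_k$ for the cell containing $z+\xi$, if there is one. Since $S$ preserves cells, these data determine the output.

The law of $\xi$ does not depend on $\tau$, and each call reveals at most one new sign. A new sign in cell $k$ contributes

$$
\rho\log\frac{1+\rho}{1-\rho}\le3\rho^2
$$

to ${\rm KL}(\mathbb P_\tau\|\mathbb P_{\tau^k})$, while signs in other cells contribute nothing. If $N_k$ counts the new signs in cell $k$, the chain rule bounds this divergence by $3\rho^2\,\mathbb E_\tau N_k$. Since $\sum_kN_k\le N$,

$$
\bar H\le3\rho^2N/P . \tag{32}
$$

We use this bound twice, each time with constants small enough that $\bar H\le1/2$.

- Take $\rho=h^{s-\beta}/2$ and $h\asymp N^{-1/(2s+D-2\beta)}$. The squared error is $\gtrsim N^{-2s/(2s+D-2\beta)}$.
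- Take one cell, $h=\ell$, and $\rho\asymp N^{-1/2}$. The squared error is $\gtrsim1/N$.

Together these give $N_{\rm opt}\gtrsim\varepsilon^{-2-\max(D-2\beta,0)/s}$, which completes the proof of Theorem 2. ∎
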